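# A short proof of the fractional φ⁴ kink theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanov and Kevrekidis state that for $1<\alpha<2$ the equation $D^\alpha\phi=\phi-\phi^3$ has a smooth, odd, increasing kink with explicit algebraic tails. Its linearization is nonnegative, and it minimizes the energy locally. We give a short, self-contained proof, with a smaller remainder in the tails and with global minimality. The kink is the monotone limit of an explicit convolution iteration, and a single sine wave serves as the barrier. No minimizing sequence, compactness theorem, extension problem or nonlocal regularity theory is needed.

## 1. The theorem and its history

Fix $1<\alpha<2$. Let $\hat u(\xi)=\int e^{-ix\xi}u\,dx$, and let $D^\alpha$ be the Fourier multiplier $|\xi|^\alpha$. Put $\theta=\pi\alpha/2$ and
$$
A=\frac{\Gamma(1+\alpha)\sin\theta}{\pi}
=\frac{2^{\alpha-2}\alpha(\alpha-1)\,\Gamma(\frac{\alpha-1}2)}{\sqrt\pi\,\Gamma(\frac{2-\alpha}2)} .
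$$
The two expressions agree by the duplication and reflection formulas. The second is the one used in [SK].

We use the standard formulas [DNPV, §3]
$$
D^\alpha u(x)=\frac A2\int\frac{2u(x)-u(x+y)-u(x-y)}{|y|^{1+\alpha}}\,dy \tag{1}
$$
and $\|D^{\alpha/2}u\|_2^2=B(u,u)$, where
$$
B(u,v)=\frac A2\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{1+\alpha}}\,dx\,dy. \tag{2}
$$
As usual, these formulas also define the two quantities for functions that do not decay. The energy is
$$
I[u]=\tfrac12B(u,u)+\tfrac14\int(1-u^2)^2\,dx .
$$

**Theorem.** *The problem*
$$
D^\alpha\phi+\phi(\phi^2-1)=0,\qquad \phi(\pm\infty)=\pm1, \tag{3}
$$
*has an odd solution $\phi\in C^\infty(\mathbb R)$ with the following properties.*

**(a)** *$\phi'>0$ and $|\phi|<1$. Moreover $\phi'\in H^s$ for all $s\ge0$, and $\phi\in\dot H^s$ for all $s>\frac12$.*

**(b)** *$\phi'(x)\le C(1+|x|)^{-1-\alpha}$ and $|\phi(x)-\operatorname{sgn}x|\le C(1+|x|)^{-\alpha}$. For $|x|\ge1$,*
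$$
\phi'(x)=A|x|^{-1-\alpha}+O(|x|^{-1-2\alpha}),\qquad
\phi(x)=\operatorname{sgn}(x)\Big(1-\frac A\alpha|x|^{-\alpha}\Big)+O(|x|^{-2\alpha}).
$$

**(c)** *The operator $\mathcal L=D^\alpha+2-3(1-\phi^2)$ satisfies $\mathcal L\phi'=0$ and $\mathcal L\ge0$.*

**(d)** *$I[\phi]\le I[u]$ for every measurable $u$ with $u(\pm\infty)=\pm1$.*

This contains every assertion of the main theorem of Stefanov and Kevrekidis [SK, Theorem 2]. That theorem has the larger remainders $O(|x|^{-3})$ and $O(|x|^{-2})$ in (b), and only local minimality in (d).

### Previous results

Much of the theorem predates [SK].

- Cabré and Sire [CS] proved existence, uniqueness and the decay rate of the increasing solution for $0<\alpha<2$. They work with a degenerate elliptic extension problem in the half-plane.
- Palatucci, Savin and Valdinoci [PSV] obtained these results and global minimality. They use minimizers on growing intervals, nonlocal regularity theory, sliding and barriers.
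- The expansion of $\phi$ was proved with remainder $O(|x|^{-1-\alpha})$ by Dipierro, Palatucci and Valdinoci [DPV, Proposition 7.2]. Cozzi, Dávila and del Pino [CDP, Proposition 5.1] improved this to $O(|x|^{-2\alpha})$ for even potentials, using expansions of $D^\alpha$ applied to auxiliary profiles.
- Cabré, Erneta and Felipe-Navarro [CEF] proved minimality of monotone solutions by constructing a calibration.

The recent work [CGG] on this kink takes existence and minimality from [CS] and [PSV].

### What is new

The contribution is the proof. Existence, monotonicity, smoothness and the tails are all read off from the equation
$$
\phi=k*g(\phi),\qquad \hat k(\xi)=\frac{2}{2+|\xi|^\alpha},\qquad g(s)=\frac{3s-s^3}{2}. \tag{4}
$$
This works because $k$ is a symmetric decreasing probability density, and $g$ is an increasing map of $[-1,1]$ onto itself with $g'(\pm1)=0$.

| Step | Earlier proofs | Here |
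|---|---|---|
| Existence | Approximate minimizers, uniform estimates, compactness [CS, PSV, SK] | One monotone sequence above a sine wave |
| $\phi'>0$ | Sliding or rearrangement [CS, PSV]; Perron–Frobenius theory [SK] | $k>0$ |
| Regularity | Elliptic theory [CS, PSV]; fractional product and chain rules [SK] | The ordinary Leibniz rule |
| Tails | Comparison functions [CS, PSV, DPV, CDP]; frequency decomposition and a two-stage bootstrap [SK] | One Laplace integral and one recursion |
| Minimality | Sliding against an auxiliary minimizer [PSV]; calibration [CEF] | A telescoping sum |

Several ingredients have precedents. The kernel is a rescaled Linnik density, and formula (5) below is classical; see [HKO]. Monotone constructions of odd fronts for other convolution equations appear in [DOPT, VV]. Monotone iteration is used for higher-dimensional fractional Allen–Cahn solutions in [CW, FS]. Truncated trigonometric subsolutions are standard in population dynamics [W]; here oddness makes truncation unnecessary. Section 5 streamlines the Green's function argument of [SK]. Section 6 is a discrete version of the field-of-extremals idea of [CEF].

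Sections 2–6 form the complete proof and use no result from these papers. Section 7 contains optional complements.

## 2. The kernel

Define $k$ as the inverse Fourier transform of the integrable function $2/(2+|\xi|^\alpha)$. It is even, bounded and continuous.

**Lemma.** *The function $k$ is positive, decreases on $(0,\infty)$, and has integral $1$. For $x>0$,*
$$
|2k(x)-Ax^{-1-\alpha}|\le Cx^{-1-2\alpha},\qquad |k''(x)|\le Cx^{-3-\alpha}.
$$

*Proof.* For $x>0$ we have
$$
\pi k(x)=\operatorname{Re}\int_0^\infty \frac{e^{ix\xi}}{1+\xi^\alpha/2}\,d\xi .
$$
The denominator has no zero in the closed first quadrant, since $\alpha<2$. A quarter circle of radius $R$ contributes $O(R^{1-\alpha})$, which tends to $0$. We may therefore rotate the path to $\xi=it$, which gives
$$
2k(x)=\frac{\sin\theta}{\pi}\int_0^\infty e^{-xt}\,t^\alpha\rho(t)\,dt,
\qquad \rho(t)=\big|1+\tfrac12e^{i\theta}t^\alpha\big|^{-2}. \tag{5}
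$$
Here $0<\rho\le(\sin\theta)^{-2}$, and $|\rho(t)-1|\le Ct^\alpha$ for all $t>0$. So $k$ is positive and decreasing, and both estimates follow from $\int_0^\infty e^{-xt}t^\beta\,dt=\Gamma(1+\beta)x^{-1-\beta}$. In particular $k\in L^1$, and $\int k=\hat k(0)=1$. ∎

## 3. Construction of the kink

For odd functions, write $u\preceq w$ if $u\le w$ on $(0,\infty)$. Convolution with $k$ preserves this order. Indeed, for bounded odd $w$,
$$
(k*w)(x)=\int_0^\infty\big[k(x-y)-k(x+y)\big]\,w(y)\,dy,
$$
and the bracket is nonnegative for $x,y>0$.

Let $S$ be the set of odd nondecreasing functions $u:\mathbb R\to[-1,1]$, and put
$$
Tu=k*g(u).
$$
Then $T$ maps $S$ into $S$ and preserves $\preceq$. The function $\operatorname{sgn}$ is the largest element of $S$, so the iterates $T^n\operatorname{sgn}$ decrease on $(0,\infty)$. They converge pointwise to some $\phi\in S$, and $\phi=T\phi$ by dominated convergence.

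To see that $\phi\ne0$, let
$$
b(x)=\tfrac12\sin\omega x,\qquad \omega=(2/3)^{1/\alpha},\qquad\text{so that}\quad k*b=\hat k(\omega)\,b=\tfrac34b .
$$
Suppose that $u\in S$ and $u\succeq b$. Then $g(u)\succeq\frac43b$. At points $x>0$ where $b\le0$, this holds because $g(u)\ge0$. Where $b>0$, it holds because $g(u)\ge g(b)\ge\frac{11}{8}b$. Consequently
$$
Tu\succeq\tfrac43\,k*b=b .
$$
Since $\operatorname{sgn}\succeq b$, induction gives $\phi\succeq b$.

The limit $l=\phi(+\infty)$ is therefore at least $\frac12$. Letting $x\to\infty$ in $\phi=k*g(\phi)$ gives $l=g(l)$, that is, $l^3=l$. Hence $\phi(\pm\infty)=\pm1$.

## 4. Smoothness and the equation

The distributional derivative of $g(\phi)$ is a positive measure $\mu$ of mass $2$. So $p:=\phi'=k*\mu$ is a bounded, continuous, strictly positive function with integral $2$. In particular $\phi\in C^1$, $|\phi|<1$ and $p\in L^2$. By the chain rule,
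$$
p=k*h,\qquad h:=g'(\phi)\,p=\tfrac32(1-\phi^2)\,p>0,\qquad \int h=2. \tag{6}
$$

Suppose $p\in H^m$ for an integer $m\ge0$. Then $\phi,\phi',\dots,\phi^{(m)}$ are bounded, so $h\in H^m$ by the Leibniz rule. Hence $p=k*h\in H^{m+\alpha}\subset H^{m+1}$. By induction $p$ lies in every $H^m$, and $\phi$ is smooth with bounded derivatives.

Since also $|\hat p|\le2$, the function $|\widehat{D^s\phi}|=|\xi|^{s-1}|\hat p|$ is in $L^2$ for every $s>\frac12$. This proves (a).

Equation (6) says that $(D^\alpha+2)p=3(1-\phi^2)p$, which is $\mathcal L\phi'=0$. By (1), the function $D^\alpha\phi+\phi^3-\phi$ is odd and has derivative $\mathcal L\phi'=0$. It therefore vanishes, and (3) holds.

## 5. The tails

Let $M(r)=\sup_{|x|\ge r}p(x)$. For $|x|\ge2r$, split the integral $p(x)=\int k(x-y)h(y)\,dy$ at $|y|=r$. Using $\int h=2$ on the inner part and $\int k=1$ on the outer part, we get
$$
M(2r)\le2k(r)+g'(\phi(r))\,M(r).
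$$
Choose $R\ge1$ such that $g'(\phi(r))\le\frac1{16}$ for $r\ge R$. Since $2^{1+\alpha}\le8$, the function $N(r)=r^{1+\alpha}M(r)$ satisfies
$$
N(2r)\le C+\tfrac12N(r)\qquad(r\ge R).
$$
It is bounded on $[R,2R]$, and hence on $[R,\infty)$. This gives the first bound below. The second follows by integration, and the third follows from (6):
$$
p\le C(1+|x|)^{-1-\alpha},\qquad 1-|\phi|\le C(1+|x|)^{-\alpha},\qquad h\le C(1+|x|)^{-1-2\alpha}.
$$

Now let $x\ge1$. Since $h$ is even and has integral $2$,
$$
\begin{aligned}
p(x)-2k(x)={}&\int_0^{x/2}\big[k(x-y)+k(x+y)-2k(x)\big]h(y)\,dy\\
&+\int_{|y|>x/2}k(x-y)h(y)\,dy\;-\;k(x)\int_{|y|>x/2}h(y)\,dy .
\end{aligned} \tag{7}
$$
The bracket is $O(y^2x^{-3-\alpha})$ by the Lemma, and $\int y^2h<\infty$ because $\alpha>1$. So the first term is $O(x^{-3-\alpha})$. The second is at most $\sup_{|y|>x/2}h=O(x^{-1-2\alpha})$. The third is $O(x^{-1-3\alpha})$.

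As $\alpha<2$, all three terms are $O(x^{-1-2\alpha})$. The Lemma now gives
$$
p(x)=Ax^{-1-\alpha}+O(x^{-1-2\alpha}).
$$
Integrating over $(x,\infty)$ and using oddness proves (b).

## 6. Minimality and positivity of $\mathcal L$

By (a) and (b), $I[\phi]<\infty$. For $w$ of finite energy and $v\in H^{\alpha/2}\subset L^2\cap L^\infty$, put
$$
I'[w]v=B(w,v)+\int(w^3-w)v .
$$
Expanding the energy gives
$$
I[w+v]=I[w]+I'[w]v+\tfrac12B(v,v)-\tfrac12\|v\|_2^2+\int v^2\Big[\tfrac12w^2+\big(w+\tfrac v2\big)^2\Big]. \tag{8}
$$
In particular, $I$ is continuous on $\phi+H^{\alpha/2}$. Every translate $\phi_t=\phi(\cdot+t)$ solves (3), so $I'[\phi_t]=0$.

**Reduction.** Let $I[u]<\infty$ and $u(\pm\infty)=\pm1$. Near $\pm\infty$ we have $|u\mp1|\le|u^2-1|$. Hence $u-\phi\in L^2$, and so $u-\phi\in H^{\alpha/2}$.

By density it suffices to prove $I[u]\ge I[\phi]$ when $u-\phi\in C_c^\infty$. Truncating $u$ at $\pm1$ does not increase $I$. We may then replace $u$ by $\phi+\lambda(u-\phi)$ and let $\lambda\uparrow1$. So we may assume that $|u|<1$, and that $u-\phi$ is Lipschitz with support in some interval $[-R,R]$.

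**Deformation.** For $t\ge0$ put
$$
u_t=\max\{\phi_{-t},\min\{u,\phi_t\}\}.
$$
Then $u_0=\phi$, and $u_\tau=u$ for some large $\tau$.

Fix $t\ge0$ and $\delta>0$, and split $v=u_{t+\delta}-u_t=v_+-v_-$ into its positive and negative parts. The function $v$ is Lipschitz and supported in $[-R,R]$, and $|v|\le\delta\|p\|_\infty$. Moreover,
$$
u_t=\phi_t\ \text{ where } v>0,\qquad u_t=\phi_{-t}\ \text{ where } v<0 .
$$

If $f_1,f_2\ge0$ and $f_1f_2=0$, then $B(f_1,f_2)\le0$, because the numerator in (2) equals $-f_1(x)f_2(y)-f_1(y)f_2(x)$. Subtracting $I'[\phi_{\pm t}]v_\pm=0$, we therefore find
$$
I'[u_t]v_+=-B(\phi_t-u_t,\,v_+)\ge0,\qquad
I'[u_t]v_-=B(u_t-\phi_{-t},\,v_-)\le0 .
$$
Thus $I'[u_t]v\ge0$, and (8) gives
$$
I[u_{t+\delta}]\ge I[u_t]-\tfrac12\|v\|_2^2\ge I[u_t]-R\|p\|_\infty^2\,\delta^2 .
$$
Adding $n$ steps of length $\delta=\tau/n$ yields $I[u]\ge I[\phi]-R\|p\|_\infty^2\tau^2/n$. Letting $n\to\infty$ proves (d).

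Finally, for $v\in H^{\alpha/2}$, (d) and (8) give
$$
0\le I[\phi+\varepsilon v]-I[\phi]=\tfrac12\varepsilon^2\langle\mathcal Lv,v\rangle+O(\varepsilon^3).
$$
Hence $\mathcal L\ge0$. This proves (c) and completes the proof of the Theorem. ∎

## 7. Complements

### 7.1. The remainders in (b) are optimal

As $x\to+\infty$,
$$
\phi'(x)=Ax^{-1-\alpha}+\big(A_2+o(1)\big)x^{-1-2\alpha},\qquad
A_2=\frac{3A^2}{\alpha}-\frac{\Gamma(1+2\alpha)\sin\pi\alpha}{2\pi}>0 .
$$

Indeed, (b) and (6) give $x^{1+2\alpha}h(x)\to3A^2/\alpha$. By dominated convergence in the variable $z=x-y$, the second term of (7) is $(3A^2/\alpha+o(1))x^{-1-2\alpha}$. The other two terms are of lower order.

Inserting $\rho(t)=1-t^\alpha\cos\theta+O(t^{2\alpha})$ into (5) gives the remaining part of $A_2$. The constant is positive because $\sin\pi\alpha<0$. Integration shows that the remainder for $\phi$ is optimal too.

### 7.2. Uniqueness

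*Every bounded $C^{1,1}_{\rm loc}$ solution $u$ of (3) is a translate of $\phi$. So is every minimizer in (d).*

In particular, the spectral hypothesis of [SK, Theorem 3] is unnecessary. The proof is the classical sliding argument, as in [CS, PSV].

*Proof.* Let $m(t)=\sup(u-\phi_t)\ge0$. This function is continuous, and it is positive for very negative $t$.

If $m(t)>0$, the supremum is attained at some $x_t$, and (1) gives $D^\alpha(u-\phi_t)(x_t)>0$. So at $x_t$ we have both $u>\phi_t$ and $u-u^3>\phi_t-\phi_t^3$. The function $s-s^3$ decreases on each component of $\{|s|\ge3^{-1/2}\}$. It follows that $u(x_t)>-3^{-1/2}$ and $\phi(x_t+t)<3^{-1/2}$. Hence
$$
-R\le x_t\le R-t
$$
for some $R$ independent of $t$.

Thus $m(t)=0$ for $t>2R$. Let $\tau$ be the least zero of $m$. As $t\uparrow\tau$, the points $x_t$ accumulate at some $x_*$. Then $u\le\phi_\tau$, with equality at $x_*$. The equation gives $D^\alpha(u-\phi_\tau)(x_*)=0$, and (1) forces $u=\phi_\tau$.

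If $\phi+v$ is a minimizer, then $v\in H^{\alpha/2}$ and $D^\alpha v=(1-3\phi^2-3\phi v-v^2)v$. By induction $v$ lies in every $H^m$, so the first assertion applies. ∎

### 7.3. Travelling kinks

The Theorem also holds with $D^\alpha$ replaced by $D^\alpha-a\partial_x^2$, for any $a>0$, and $B(u,v)$ replaced by $B(u,v)+a\int u'v'$. With $a=1-c^2$, this gives the existence statement and items (1)–(3) of [SK, Theorem 5]. The proof needs three changes.

1. In §2, take $\hat k=2/(2+a\xi^2+|\xi|^\alpha)$. The rotation is valid because $a\xi^2+\xi^\alpha$ has positive imaginary part for $0<\arg\xi\le\pi/2$. Formula (5) holds with $\rho=|1-\frac a2t^2+\frac12e^{i\theta}t^\alpha|^{-2}$, which is again positive, bounded and equal to $1+O(t^\alpha)$.
2. In §3, choose $\omega>0$ with $a\omega^2+\omega^\alpha=\frac23$.
3. In §6, use $H^1$ in place of $H^{\alpha/2}$. The sign property of $B$ persists, because $f_1'f_2'=0$ almost everywhere for Lipschitz functions with $f_1f_2=0$.
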